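\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\TT{\mathbb T}
\def\VV{\mathbb V}
\def\CO{\mathcal O}
\def\CE{\mathcal E}
\def\CG{\mathcal G}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fa{\mathfrak a}
\def\ff{\mathfrak f}
\def\dr{\mathfrak d_r(\chi)}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\Fit{\mathrm{Fit}}
\def\reg{\mathrm{reg}}
\def\Reg{\mathrm{Reg}}
\def\res{\mathrm{res}}
\def\cores{\mathrm{cor}}
\def\pr{\mathrm{pr}}
\def\tf{\mathrm{tf}}
\def\tor{\mathrm{tor}}
\def\N{\mathrm N}
\def\LG{\mathrm{LG}}

\begin{document}

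\title[Denominators of special elements]{On the denominators of special elements\\
in higher algebraic $K$-theory\\ and the annihilation of even $K$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, de Jeu and Gangl conjectured that first derivatives of Artin $L$-functions at negative
integers are, after multiplication by an explicit integer, regulators of special elements in odd
$K$-groups. We deduce the whole of their conjecture from the modified Lichtenbaum-Gross Conjecture.
We also show that the explicit integer is superfluous unless the character is cyclotomic, and that
the resulting smaller elements give annihilators of even $K$-groups with no auxiliary factor and no
prime inverted. We then prove the modified Lichtenbaum-Gross Conjecture, at all primes, for abelian
extensions of imaginary quadratic fields, and construct special elements in $K_3$ unconditionally
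for a family of insoluble extensions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F/k$ be a Galois extension of number fields with group $G$, and let $\chi$ be an irreducible
character of $G$ whose $L$-function vanishes at an integer $r<0$. Gross's Conjecture predicts that
the derivative at $r$ is the regulator of an element of $K_{1-2r}(F)$ with algebraic coefficients.
Burns, de Jeu and Gangl conjectured in \cite[Conj.~1.2]{BJG} that a certain integer $w_r(\chi)$
clears the denominator of this element, whichever finite set $S$ of Euler factors is omitted. Their
main theorem \cite[Th.~3.1]{BJG} deduces this from the modified Lichtenbaum-Gross Conjecture of
Chinburg, Kolster, Pappas and Snaith \cite{CKPS} when $S$ contains the ramified places. It also shows
that, after a further multiplication by $|G|^2/\chi(1)$, the element gives annihilators of the odd
part of $K_{-2r}(\CO_{F,S})$. Both statements are obtained unconditionally for Dirichlet characters.

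Later work on such annihilators has mostly started from the stronger equivariant Tamagawa number
conjecture for the group ring of $G$; see \cite{Ni,BKS,BST,MT}. The closest recent result is that of
El Boukhari \cite{El}. It concerns abelian $G$ and odd primes, and retains both the condition on $S$
and a factor that annihilates the torsion of $K_{1-2r}(F)$. For abelian extensions of an imaginary
quadratic field, Gross's Conjecture is a theorem of Deninger \cite{De}. In that setting
Johnson-Leung \cite{JL} proved the equivariant Tamagawa number conjecture at split primes $p>3$,
Sun \cite{Sun} proved the cohomological Lichtenbaum Conjecture outside a finite set of primes, and
Assim and El Boukhari \cite{AE} obtained partial results on \cite[Conj.~1.2]{BJG} in the semisimple
case.

In this article we first assume only the modified Lichtenbaum-Gross Conjecture for the single
character $\chi$. Theorem~\ref{main} removes the condition on $S$, the factor $|G|^2/\chi(1)$ and the
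exclusion of the prime $2$. It also replaces $w_r(\chi)$ by an ideal that is trivial unless $\chi$
factors through $k(\mu_{p^\infty})/k$ for some $p$, and saves a further factor $2$ when $r$ is odd.
This last part may be compared with Carlitz's theorem \cite{Ca} on the denominators of generalised
Bernoulli numbers. The reason for it is that the torsion in $H^1$, which causes the denominator, is
matched by classes inflated from the cyclotomic $\Z_p$-extension, and these essentially vanish on
restriction to $F$. The argument works for any order of vanishing (Theorem~\ref{general}).

We then remove the hypothesis in two situations. Theorem~\ref{CM} proves the modified
Lichtenbaum-Gross Conjecture at all primes, including $2$, $3$ and the non-split primes, whenever $F$
lies in an abelian extension of an imaginary quadratic field. Theorem~\ref{hyp} constructs the special
elements for $r=-1$ and the standard character of a symmetric group. Together they prove
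\cite[Conj.~1.2]{BJG} for the dihedral and tetrahedral examples that were tested numerically in
\cite[\S5]{BJG}. We do not prove that conjecture unconditionally for all characters. This would
include Gross's Conjecture for every character with a simple zero at $r$, which our methods do not
reach.

\section{Statement of the results}

\subsection{}
We mostly keep the notation of \cite{BJG}. For an abelian group $M$ we write $M_\tor$ for its torsion
subgroup and set $M_\tf:=M/M_\tor$. We write $G_L$ for the absolute Galois group of a field $L$, and
for a number field $L$ we set $w_a(L):=|H^0(G_L,\Q/\Z(a))|$.

We fix $F/k$, $G$, an irreducible character $\chi$ with contragredient $\check\chi$, and an integer
$r<0$. We set
\[ m:=1-r,\qquad \nu:=\begin{cases}1&\text{if $r$ is odd},\\ 2&\text{if $r$ is even.}\end{cases} \]
Let $E\subset\C$ be a finite Galois extension of $\Q$ over which $\chi$ can be realised, $\CO$ its
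ring of integers and $\Gamma:=\Gal(E/\Q)$. The group $\Gamma$ acts on $\CO\otimes M$ through the
first factor. Let $S$ be \emph{any} finite set of places of $k$ that contains the archimedean places,
and let $L_S(s,\check\chi)$ be the Artin $L$-function without its Euler factors at $S$.

The group $G$ acts on the set $\Sigma_F$ of embeddings $F\to\C$ by $g(\sigma)=\sigma\circ g^{-1}$. For
$\sigma\in\Sigma_F$ let $\reg_\sigma:K_{1-2r}(F)\to(2\pi i)^{-r}\R$ be the Beilinson regulator at
$\sigma$, which we extend $\CO$-linearly. We set
\[ y_\sigma:=\tfrac12(\sigma+(-1)^r\bar\sigma)\in\Q[\Sigma_F],\qquad
   \pr_\chi:=\sum_{g\in G}\check\chi(g)g, \]
and define $c^\chi_{\sigma',\sigma}\in\CO$ by
\begin{equation}\label{cdef}
 2\,\pr_\chi(y_\sigma)=\sum_{\sigma'\in\Sigma_F}c^\chi_{\sigma',\sigma}\,\sigma' .
\end{equation}
These are the constants of \cite{BJG}. Finally we set $w_r(\chi):=w_m(F^{\ker(\chi)})^{\chi(1)}$.

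\begin{conj}[{\cite[Conj.~1.2]{BJG}}]\label{BJGconj}
Suppose that $L_S(r,\check\chi)=0$. Then for each $\sigma\in\Sigma_F$ there is an element
$\epsilon_\sigma(\chi,S)$ of $\CO\otimes K_{1-2r}(F)$ such that
\[ (2\pi i)^r\reg_{\sigma'}(\epsilon_\sigma(\chi,S)^\gamma)
   =w_r(\chi)\gamma(c^\chi_{\sigma',\sigma})L'_S(r,\check\chi^\gamma)
   \qquad(\sigma'\in\Sigma_F,\ \gamma\in\Gamma). \]
\end{conj}

\subsection{}\label{statement}
We now define the ideal $\dr$ of $\CO$ that replaces $w_r(\chi)$. Let $\fp$ be a prime of $\CO$ above
$p$, let $\kappa:G_k\to\Z_p^\times$ be the cyclotomic character and let $k_\infty$ be the cyclotomic
$\Z_p$-extension of $k$. If $\chi(1)=1$ and $\check\chi\kappa^m:G_k\to\CO_\fp^\times$ factors through
$\Gal(k_\infty/k)$, then $\dr\CO_\fp$ is the ideal generated by the elements
$\check\chi(g)\kappa(g)^m-1$ with $g\in G_k$. Otherwise $\dr\CO_\fp:=\CO_\fp$.

Taking $g$ in the kernel of $\chi$ shows that $w_m(F^{\ker(\chi)})\in\dr$. Note that $\dr=\CO$
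whenever $\chi(1)>1$.

We write $\LG(\chi,r)$ for the modified Lichtenbaum-Gross Conjecture, which is recalled in
\S\ref{LGsect}. The following result is proved in \S\ref{intsect}.

\begin{thm}\label{main}
Suppose that $L_S(r,\check\chi)=0$ and that $\LG(\chi,r)$ holds. Fix $\sigma\in\Sigma_F$ and
$a\in\dr$.
\begin{itemize}
\item[(i)] There is an element $\eta$ of $\CO\otimes K_{1-2r}(F)$ such that
\[ (2\pi i)^r\reg_{\sigma'}(\eta^\gamma)
   =\frac{\nu}{2}\,\gamma(a\,c^\chi_{\sigma',\sigma})L'_S(r,\check\chi^\gamma)
   \qquad(\sigma'\in\Sigma_F,\ \gamma\in\Gamma). \]
\item[(ii)] For every $\phi\in\Hom_G(K_{1-2r}(F),\Z[G])$ the element $\phi(\eta)$ of $\CO[G]$
annihilates $\CO\otimes K_{-2r}(\CO_{F,S})$.
\end{itemize}
\end{thm}

For $d$ in the inverse different of $E$ let $\mathrm{Tr}_d:\CO\otimes M\to M$ be the map
$b\otimes x\mapsto\mathrm{Tr}_{E/\Q}(db)x$.

\begin{cor}\label{maincor}
If $\LG(\chi,r)$ holds, then Conjecture~\ref{BJGconj} holds for every $S$, and
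$\phi(\mathrm{Tr}_d(\epsilon_\sigma(\chi,S)))$ annihilates $K_{-2r}(\CO_{F,S})$ for all $\phi$ and $d$
as above.
\end{cor}

\begin{proof}
Take $a=2w_r(\chi)/\nu$, and note that $\phi(\mathrm{Tr}_d(\eta))x=\mathrm{Tr}_d(\phi(\eta)x)$ for
$x$ in $K_{-2r}(\CO_{F,S})$.
\end{proof}

The odd part of $K_{-2r}(\CO_{F,S})$ is the sum of \'etale cohomology groups that occurs in
\cite[Th.~3.1(ii)]{BJG}. Hence Corollary~\ref{maincor} contains \cite[Th.~3.1]{BJG}.

\subsection{}
The next two results are unconditional. They are proved in \S\ref{CMsect} and \S\ref{hypsect}.

\begin{thm}\label{CM}
Suppose that the character of $G_\Q$ induced by $\chi$ is a sum of linear characters and of
characters induced from linear characters of imaginary quadratic fields. Then $\LG(\chi,r)$ holds for
every $r<0$. In particular, Theorem~\ref{main} and Conjecture~\ref{BJGconj} hold unconditionally for
$\chi$.
\end{thm}

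The hypothesis holds for every $k$ and $\chi$ if $F$ lies in an abelian extension of an imaginary
quadratic field $k_0$. Indeed, $F$ then lies in a ray class field of $k_0$ that is Galois over $\Q$,
and each irreducible character of its Galois group over $\Q$ is linear or induced from $k_0$. This
covers, for example, the cyclotomic extensions of complex cubic fields, which are studied at $s=0$ by
Zhang \cite{Zh}. The case $\chi=1$ is the cohomological Lichtenbaum formula for $k$, including its
power of $2$.

\begin{thm}\label{hyp}
Let $r=-1$. The assertion of Theorem~\ref{main}(i), and hence Conjecture~\ref{BJGconj}, holds
unconditionally in each of the following cases.
\begin{itemize}
\item[(i)] $k$ is any number field with exactly one complex place and $\chi$ is trivial.
\item[(ii)] $k=\Q$, $G$ is a symmetric group $S_n$ in which complex conjugation is a transposition,
and $\chi$ is the standard character of degree $n-1$.
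\end{itemize}
\end{thm}

We do not prove Theorem~\ref{main}(ii) unconditionally in these two cases.

\begin{remark}
Neither $\dr$ nor $\nu$ can be improved in general. If $F=k=\Q(\sqrt{-3})$ and $r=-1$, then
$\dr=24\Z$ and $K_2(\CO_F)=0$. If $F=k=\Q$ and $r=-2$, then $\dr=\Z$, $w_3(\Q)=2$ and $K_4(\Z)=0$.
Formula \eqref{LG} below is known in both cases. It shows that the element $\eta$ attached to a
generator $a$ of $\dr$ generates $K_{1-2r}(F)_\tf\cong\Z$.

In the two dihedral examples of \cite[\S5.1]{BJG} one has
$\epsilon_\sigma(\chi,S)=2\cdot24^2\,\eta$ with $a=1$. The computations made there found elements
whose regulator is, numerically, a unit multiple of that of $\eta$. Theorems~\ref{main} and~\ref{CM}
explain why such elements exist.
\end{remark}

\section{Preliminaries and reformulations}

From now on we set
\[ X:=K_{1-2r}(F)_\tf,\qquad Y:=\sum_{\sigma\in\Sigma_F}\Z y_\sigma,\qquad A:=K_{-2r}(\CO_{F,S}). \]
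The group $A$ is finite. By Borel's theorem the map
$x\mapsto\sum_\sigma(2\pi i)^r\reg_\sigma(x)\sigma$ induces an isomorphism of $\R[G]$-modules
$\Reg:\R\otimes X\to\R\otimes Y$.

\subsection{}
Fix a prime $p$ and set $R:=\CO_{F,S}[1/p]$. By the localisation results of Soul\'e one has
$K_{2m-1}(R)=K_{2m-1}(F)$ and $\Z_p\otimes K_{2m-2}(R)=\Z_p\otimes A$, and enlarging $S$ induces an
injection on $A$. The group $H^2(R,\Z_p(m))$ is finite.

We call $p$ \emph{exceptional} if $p=2$, $m\equiv3\pmod4$ and $F$ has a real place. In that case we
use the totally positive cohomology $H^i_+(R,-)$ of \cite{CKPS}. This is the cohomology of the mapping
fibre of $R\Gamma(R,-)\to\bigoplus_{w\ \mathrm{real}}R\Gamma(F_w,-)$.

\begin{lemma}\label{QL}
The motivic spectral sequence induces the following maps of $G$-modules, which are compatible with
enlarging $S$.
\begin{itemize}
\item[(i)] If $p$ is not exceptional, an isomorphism $\Z_p\otimes X\cong H^1(R,\Z_p(m))_\tf$ and an
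injection $\Z_p\otimes A\to H^2(R,\Z_p(m))$.
\item[(ii)] If $p$ is exceptional, isomorphisms $\Z_2\otimes K_{2m-i}(R)\cong H^i_+(R,\Z_2(m))$ for
$i=1,2$.
\end{itemize}
\end{lemma}

\begin{proof}
For odd $p$, claim (i) is the Quillen-Lichtenbaum Conjecture, which follows from the work of Rost and
Voevodsky. For $p=2$ it is contained in \cite[Th.~0.6]{RW}. See also \cite[VI.8, VI.9]{We}.

For (ii) we use $\Z_2$-coefficients. The spectral sequence comes from a tower of spectra that is
functorial for flat maps \cite{Le}. Taking fibres along $R\to\prod_{w\ \mathrm{real}}F_w$ gives a
spectral sequence in which the relative motivic cohomology group $H^i_{\rm rel}(j)$ contributes to the
relative $K$-group $K^{\rm rel}_{2j-i}$. The weights $j\le1$ contribute only in degrees at most $2$.

For $j\ge2$ the motivic cohomology of weight $j$ of both $R$ and $\R$ agrees with \'etale cohomology
in degrees $i\le j$ and vanishes in degrees $i>j$. (See \cite{Ge}; for $R$ and $(i,j)=(3,2)$ use the
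surjectivity of the tame symbol.) By Poitou-Tate duality, the map from the \'etale cohomology of $R$
to that of its real places is surjective in degree $2$ and bijective in higher degrees. So for
$j\ge2$ the group $H^i_{\rm rel}(j)$ is $H^i_+(R,\Z_2(j))$ if $i\in\{1,2\}$ and is zero otherwise.
Since differentials raise the weight and lower the total degree, we obtain
$K^{\rm rel}_{2m-i}\cong H^i_+(R,\Z_2(m))$ for $i=1,2$.

By Suslin's theorem the groups $K_n(\R;\Z_2)$ for $n\equiv4,5,6\pmod8$ are $\Z_2,0,0$. As
$K_{2m-2}(R)$ is finite, it follows that $K^{\rm rel}_{2m-i}=\Z_2\otimes K_{2m-i}(R)$ for $i=1,2$.
\end{proof}

\subsection{}\label{LGsect}
Fix a left $\CO[G]$-lattice $T$ with character $\check\chi$, and set $\N_G:=\sum_{g\in G}g$. For a
$G$-module $M$ we let $G$ act diagonally on $T\otimes M$ and set
\[ M^T:=(T\otimes M)^G,\qquad \N_T(M):=\N_G(T\otimes M)\subseteq M^T. \]
The $\CO$-lattices $X^T$ and $\N_T(Y)$ both have rank equal to the order of vanishing $\rho$ of
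$L_S(s,\check\chi)$ at $r$ (cf.\ \cite[Lem.~2.8]{BJG}). With $L^*_S(r,\check\chi)$ denoting the leading
coefficient, we set
\[ \vartheta_S:=L_S^*(r,\check\chi)\cdot{\wedge}^\rho\Reg^{-1}:\
   \C\otimes_\CO{\wedge}^\rho\N_T(Y)\to\C\otimes_\CO{\wedge}^\rho X^T . \]

Let $\fp$ be a prime of $\CO$ above $p$. Let $S'\supseteq S$ be a finite set that contains the places
above $p$ and those that ramify in $F/k$. We abbreviate $H^i(\CO_{k,S'},-)$ and $H^i(\CO_{F,S'},-)$ to
$H^i(k,-)$ and $H^i(F,-)$, and set
\[ \TT:=T_\fp\otimes_{\Z_p}\Z_p(m),\qquad\VV:=\Q_p\otimes_{\Z_p}\TT,\qquad W:=\VV/\TT. \]
Then $H^2(k,\TT)$ is finite and $H^1(k,\TT)_\tor=W^{G_k}$. Restriction to $F$ and Lemma~\ref{QL}
identify
\[ U_0:=H^1(k,\TT)_\tf \]
with a lattice in $E_\fp\otimes_\CO X^T$. We write $\Fit$ for the Fitting ideal over $\CO$ or
$\CO_\fp$. It is multiplicative on short exact sequences of finite modules.

\begin{conj}[$\LG(\chi,r)$]\label{LGconj}\hfill
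\begin{itemize}
\item[(i)] The map $\vartheta_S$ is defined over $E$, and its conjugate by any $\gamma\in\Gamma$ is
the corresponding map for $\chi^\gamma$.
\item[(ii)] For every $\fp$ one has
\begin{equation}\label{LG}
 \Fit(W^{G_k})\cdot\vartheta_{S'}({\wedge}^\rho\N_T(Y))_\fp
 =\Fit(H^2(k,\TT))\cdot{\wedge}^\rho U_0 .
\end{equation}
\end{itemize}
\end{conj}

\begin{remark}\label{functorial}
By \cite[Rem.~3.11(ii)]{BJG}, the modified Lichtenbaum-Gross Conjecture is the Tamagawa number
conjecture of \cite{BF2} for the $\chi$-component of $h^0(\mathrm{Spec}(F))(r)$ with coefficients in
$\CO$. We use this description to fix the normalisation at $2$, and Conjecture~\ref{LGconj} spells it
out. Indeed, (i) is Gross's Conjecture. The integral statement concerns the determinant of
\[ C:=R\Hom_{\CO_\fp}(R\Gamma_c(\CO_{k,S'},\TT^*(1)),\CO_\fp)[-3]. \]
By Artin-Verdier duality \cite{BF1}, $C$ is acyclic outside degrees $1$ and $2$, with
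$H^1(C)=H^1(k,\TT)$ and $H^2(C)_\tor=H^2(k,\TT)$. The lattice $H^2(C)_\tf$ is dual to
$\bigoplus_{v\mid\infty}H^0(k_v,\TT^*(1))$ and so identifies with $\N_T(Y)_\fp$. This gives
\eqref{LG}; compare \cite[Lem.~3.7 and Prop.~3.12(i)]{BJG}.

The conjecture also makes sense for reducible characters. By the functorial properties established in
\cite{BF2}, it is independent of $E$, $T$, $S$ and $S'$, is invariant under inflation and induction,
and holds for a sum of characters if it holds for each summand. It holds for Dirichlet characters by
\cite[Cor.~1.2]{BF3} and \cite{Fl}.
\end{remark}

\section{Integrality and annihilation}\label{intsect}

\subsection{}
We shall deduce Theorem~\ref{main} from the following result, in which $\rho$ is arbitrary.

\begin{thm}\label{general}
If $\LG(\chi,r)$ holds, then for every $S$ and $T$ one has
\[ \nu^\rho\,\dr\cdot\vartheta_S({\wedge}^\rho\N_T(Y))\subseteq\Fit(\N_T(A))\cdot{\wedge}^\rho X^T . \]
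\end{thm}

It is enough to prove this after completion at each $\fp$. We therefore fix $\fp$, use the notation
of \S\ref{LGsect}, and set $U:=(X^T)_\fp$. We write $\res$ and $\cores$ for restriction and
corestriction in $F/k$.

\subsection{}
We first restore the missing Euler factors. Let $S''$ be the set of places in $S'\setminus S$ that do
not divide $p$. For $v\in S''$ let $I_v$ be an inertia group and $\mathrm{Fr}_v$ the arithmetic
Frobenius. Since $m\ne0,1$, all cohomology of $\VV$ over $k_v$ vanishes. There is thus a surjection
\[ H^2(k_v,\TT)\cong H^1(k_v,W)\to Q_v:=H^1(I_v,W)^{\mathrm{Fr}_v=1}. \]
We define $B$ to be the kernel of the resulting map $H^2(k,\TT)\to\bigoplus_{v\in S''}Q_v$.

\begin{lemma}\label{euler}\hfill
\begin{itemize}
\item[(i)] $\Fit(W^{G_k})\cdot\vartheta_S({\wedge}^\rho\N_T(Y))_\fp=\Fit(B)\cdot{\wedge}^\rho U_0$.
\item[(ii)] Corestriction maps the image of $T_\fp\otimes A$ in $H^2(F,\TT)$ into $B$.
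\end{itemize}
\end{lemma}

\begin{proof}
Consider the Poitou-Tate sequence
\[ H^2(k,\TT)\to\bigoplus_{v\in S'}H^2(k_v,\TT)\to H^0(k,\TT^\vee(1))^\vee\to0, \]
where $\vee$ denotes the Pontryagin dual. The summand at any place above $p$ already surjects onto the
last term, since the dual map is an inclusion of invariants. Hence $H^2(k,\TT)$ surjects onto
$\bigoplus_{v\in S''}H^2(k_v,\TT)$, and
\[ \Fit(H^2(k,\TT))=\Fit(B)\prod_{v\in S''}\Fit(Q_v). \]
Now $H^1(I_v,W)=W(-1)_{I_v}$ is divisible, and is the quotient of $\VV(-1)_{I_v}$ by a lattice. So
$\Fit(Q_v)$ is generated by
\[ \det(1-\mathrm{Fr}_v\mid\VV(-1)_{I_v})
   =\det(1-\N v^{-r}\,\mathrm{Fr}_v\mid(E\otimes_\CO T)^{I_v}). \]
This is the factor that $v$ contributes to $L^*_{S'}(r,\check\chi)/L^*_S(r,\check\chi)$. The factor at
a place above $p$ is a $\fp$-adic unit because $r<0$. Claim (i) now follows from \eqref{LG}.

A class that comes from $H^2(\CO_{F,S}[1/p],\Z_p(m))$ is locally trivial at each place $w$ above
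$S''$, since the valuation ring of $F_w$ has cohomological dimension one. Its corestriction is
therefore locally trivial at $S''$. This proves (ii).
\end{proof}

\subsection{}
In this subsection we suppose that $p$ is not exceptional. Then $U=(H^1(F,\TT)_\tf)^G$ contains $U_0$
with finite index. Let $B_0$ be the kernel of $\res:B\to H^2(F,\TT)$. The next result is the key step.

\begin{prop}\label{cancel}
One has $\nu^\rho\,\dr\,\Fit(B_0)\,\Fit(U/U_0)\subseteq\Fit(W^{G_k})$.
\end{prop}

For the proof we set $F_\infty:=Fk_\infty$ and $\mu:=\Q_p/\Z_p(m)$, and let $J\subseteq H^1(F,\mu)$ be
the image under inflation of $H^1(\Gal(F_\infty/F),\mu^{G_{F_\infty}})$.

\begin{lemma}\label{J}
The group $J$ is annihilated by $\nu$ and has trivial image in $H^2(F,\Z_p(m))$.
\end{lemma}

\begin{proof}
The group $G_{F_\infty}$ acts on $\mu$ through roots of unity in $\Z_p$. If it acts trivially, then
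$J=0$, because a generator of $\Gal(F_\infty/F)$ acts on the divisible group $\mu$ by a scalar other
than $1$. If it acts non-trivially and $p$ is odd, then $\mu^{G_{F_\infty}}=0$ and again $J=0$.

In the remaining case $p=2$, $m$ is odd and $\mu^{G_{F_\infty}}=\Z/2$. Thus $\nu=2$ annihilates $J$.
Set $F':=F\cap\Q_\infty$ and $R':=\CO_{F'}[1/2]$. Since $\Gal(F_\infty/F)=\Gal(\Q_\infty/F')$, the
classes in $J$ come from $H^1(R',\mu)$. It is therefore enough to show that $H^2(R',\Z_2(m))=0$.

The field $F'$ is totally real, of degree $d$ say. It has one prime above $2$, and has odd class
number by Weber's theorem. The Kummer sequence therefore shows that $H^2(R',\Z/2)$ has order $2^d$. As
$m$ is odd, we also have $H^3(R',\Z_2(m))\cong H^3(\R,\Z_2(m))^d\cong(\Z/2)^d$. The exact sequence
\[ 0\to H^2(R',\Z_2(m))/2\to H^2(R',\Z/2)\to H^3(R',\Z_2(m))[2]\to0 \]
and Nakayama's Lemma now give the result.
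\end{proof}

\begin{proof}[Proof of Proposition~\ref{cancel}]
Set $H:=G_{k_\infty}$. Suppose first that $\VV^H\ne0$. As $\VV$ is absolutely irreducible, $H$ then
acts trivially and $\chi(1)=1$. By definition $\dr\CO_\fp=\Fit(W^{G_k})$, and the claim follows.

We may thus assume that $W^H$ is finite. Consider the subgroup
\[ Z:=H^1(\Gal(k_\infty/k),W^H)\subseteq H^1(k,W). \]
If $g_0$ is a topological generator of $\Gal(k_\infty/k)$, then $W^{G_k}$ and $Z$ are the kernel and
cokernel of $g_0-1$ on $W^H$. Hence
\[ \Fit(Z)=\Fit(W^{G_k}). \]
Moreover, $\res(Z)$ is contained in the subgroup $T_\fp\otimes_{\Z_p}J$ of $H^1(F,W)$.

With $D:=U_0\otimes_{\Z_p}\Q_p/\Z_p$ there is an exact sequence
\[ 0\to D\to H^1(k,W)\to H^2(k,\TT)\to0 . \]
The classes in $Z$ are unramified outside $p$, so their images in $H^2(k,\TT)$ lie in $B$. By
Lemma~\ref{J} these images lie in $B_0$. Therefore
\begin{equation}\label{first} \Fit(B_0)\subseteq\Fit(Z/(Z\cap D)). \end{equation}

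On $D$ the restriction map factors as
\[ D\xrightarrow{\ \alpha\ }U\otimes_{\Z_p}\Q_p/\Z_p\to H^1(F,W). \]
The kernel of $\alpha$ is isomorphic to $U/U_0$, and the second map is injective because $U$ is
saturated in $H^1(F,\TT)_\tf$. By Lemma~\ref{J}, $\alpha(Z\cap D)$ therefore lies in the $\nu$-torsion
of $U\otimes_{\Z_p}\Q_p/\Z_p$, which is isomorphic to $(\CO_\fp/\nu)^\rho$. Hence
\begin{equation}\label{second} \nu^\rho\,\Fit(U/U_0)\subseteq\Fit(Z\cap D). \end{equation}
The product of \eqref{first} and \eqref{second} is the required inclusion.
\end{proof}

By Lemma~\ref{QL}(i), $T_\fp\otimes A$ is a submodule of $H^2(F,\TT)$, on which $\N_G$ acts as
$\res\circ\cores$. Lemma~\ref{euler}(ii) thus gives $\N_T(A)_\fp\subseteq\res(B)\cong B/B_0$, and so
$\Fit(B/B_0)\subseteq\Fit(\N_T(A))_\fp$. Using Lemma~\ref{euler}(i) and Proposition~\ref{cancel} we
find that
\begin{align*}
 \nu^\rho\dr\cdot\vartheta_S({\wedge}^\rho\N_T(Y))_\fp
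 &=\frac{\nu^\rho\dr\,\Fit(B_0)\,\Fit(U/U_0)}{\Fit(W^{G_k})}\,\Fit(B/B_0)\cdot{\wedge}^\rho U\\
 &\subseteq\Fit(\N_T(A))_\fp\cdot{\wedge}^\rho U .
\end{align*}
This proves Theorem~\ref{general} at $\fp$.

\subsection{}
Now suppose that $p$ is exceptional, so that $p=\nu=2$. Let $P$ be the non-empty set of places of $k$
that lie below real places of $F$. Each $v\in P$ splits completely in $F$ and contributes a summand
$\Z[G]$ to $Y$. Hence $h:=\chi(1)|P|$ is at most $\rho$.

Define $H^i_+(k,-)$ by taking the mapping fibre with respect to the places in $P$. By Shapiro's Lemma
there are restriction and corestriction maps between $H^i_+(k,\TT)$ and $H^i_+(F,\TT)$, and
$\res\circ\cores=\N_G$.

Complex conjugation at $v\in P$ acts on $\TT$ as $-1$. So $H^i(k_v,\TT)$ is $0$, $\TT/2$, $0$ for
$i=0,1,2$, and there is an exact sequence
\[ 0\to H^1_+(k,\TT)\to H^1(k,\TT)\to(\CO_\fp/2)^h\to H^2_+(k,\TT)\to H^2(k,\TT)\to0 . \]
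On the torsion subgroup of $H^1(k,\TT)$, localisation at $v\in P$ is the inclusion
$W^{G_k}\subseteq W^{G_{k_v}}$. Thus $U_+:=H^1_+(k,\TT)$ is torsion-free. Let $B_+$ be the pre-image
of $B$ in $H^2_+(k,\TT)$, and set $M:=H^1(k,\TT)/U_+$. Then
\[ \Fit(W^{G_k})\cdot{\wedge}^\rho U_+=\Fit(M)\cdot{\wedge}^\rho U_0,\qquad
   \Fit(M)\Fit(B_+)=2^h\,\Fit(B). \]
Lemma~\ref{euler}(i) therefore becomes
\[ 2^h\,\vartheta_S({\wedge}^\rho\N_T(Y))_\fp=\Fit(B_+)\cdot{\wedge}^\rho U_+ . \]
By Lemma~\ref{QL}(ii), restriction maps $U_+$ into $U$, and $T_\fp\otimes A$ is a submodule of
$H^2_+(F,\TT)$. By Lemma~\ref{euler}(ii) we have $\N_T(A)_\fp\subseteq\res(B_+)$, and so
$\Fit(B_+)\subseteq\Fit(\N_T(A))_\fp$. Since $h\le\rho$, this completes the proof of
Theorem~\ref{general}.

\subsection{}
We now prove Theorem~\ref{main}. If $\rho>1$ we take $\eta=0$, so we may assume that $\rho=1$. Set
$\ff:=\Fit(\N_T(A))$. This ideal annihilates $\N_T(A)$.

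As $T$ is projective over $\CO$, there are finitely many $t_i\in T$ and $t_i^*\in\Hom_\CO(T,\CO)$ with
$\sum_it_i^*(t)t_i=t$ for all $t\in T$. Then $\sum_it_i^*(gt_i)=\check\chi(g)$. For any element $x$ of
any $G$-module we therefore have
\begin{equation}\label{trace}
 \sum_i(t_i^*\otimes1)\N_G(t_i\otimes x)=\pr_\chi(x).
\end{equation}
By Theorem~\ref{general} the elements $u_i:=\nu a\,\vartheta_S(\N_G(t_i\otimes y_\sigma))$ belong to
$\ff X^T$. Let $\eta$ be any lift to $\CO\otimes K_{1-2r}(F)$ of
$\sum_i(t_i^*\otimes1)u_i\in\CO\otimes X$. By \eqref{trace} and Conjecture~\ref{LGconj}(i) we have
\[ \Reg(\eta^\gamma)=\nu\,\gamma(a)\,L'_S(r,\check\chi^\gamma)\,\pr_{\chi^\gamma}(y_\sigma)
   \qquad(\gamma\in\Gamma). \]
In view of \eqref{cdef}, this is claim (i).

Any $\phi$ as in claim (ii) factors through $X$, and $\Z[G]^T=\N_G(T\otimes1)$. Hence
$(1\otimes\phi)u_i=\N_G(s_i\otimes1)$ for some $s_i\in\ff T$. For $x\in A$ we then have
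\[ \phi(\eta)x=\sum_i\sum_{g\in G}t_i^*(gs_i)\otimes gx=\sum_i(t_i^*\otimes1)\N_G(s_i\otimes x). \]
This vanishes because $\N_G(s_i\otimes x)\in\ff\,\N_T(A)=0$. The proof of Theorem~\ref{main} is
complete.

The same argument gives annihilators for every order of vanishing.

\begin{cor}
Assume $\LG(\chi,r)$. Choose $\phi_\sigma\in\Hom_G(X,\Z[G])$ for each $\sigma\in\Sigma_F$, and define
$f:X\to Y$ by $f(x)=\nu\sum_\sigma\phi_\sigma(x)y_\sigma$. Then for every $a\in\dr$ the number
\[ b:=a\,L_S^*(r,\check\chi)\det(f\circ\Reg^{-1}\mid\C\otimes_\CO Y^T) \]
belongs to $\CO$, and $b\,\pr_\chi$ annihilates $\CO\otimes K_{-2r}(\CO_{F,S})$.
\end{cor}

\begin{proof}
Since $\Z[G]^T=\N_T(\Z[G])$, the map $f$ sends $X^T$ into $\nu\N_T(Y)$. Applying ${\wedge}^\rho f$ to
the inclusion of Theorem~\ref{general} gives $b\in\Fit(\N_T(A))$. Now use \eqref{trace}.
\end{proof}

\section{Imaginary quadratic fields}\label{CMsect}

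In this section we prove Theorem~\ref{CM}. We descend from the two-variable main conjecture, following
the strategy of Kings \cite{Ki1}, Johnson-Leung \cite{JL} and Burungale and Flach \cite{BuF}. We do
not need to evaluate the constants in the realisations of the Eisenstein symbol. They are independent
of the character, and so the known case of the trivial character determines their effect.

\subsection{}
By Remark~\ref{functorial} we may assume that $k\subset\C$ is imaginary quadratic and that
$\chi(1)=1$. Then $\rho=1$. Fix a prime $p$ and an integer $N\ge5$ that is divisible by $p$ and by the
conductor of $\chi$. Let $F_n\subset\C$ be the ray class field of $k$ modulo $Np^n$. We may take
$F=F_0$, and take both $S$ and $S'$ to be the set of places dividing $N\infty$. We enlarge $E$ so that
it contains the values of all characters of $G$. We write $\iota$ for the inclusion $F\subset\C$ and
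$\sigma_\fa$ for the Artin symbol of an ideal $\fa$, and set $j:=-r$. We also write $\CO_k=\Z[\omega]$.

No root of unity in $k$ other than $1$ is congruent to $1$ modulo $N$. By the theory of complex
multiplication \cite[\S15.3]{Ka}, there is thus an elliptic curve $\CE$ over $F$ with multiplication
by $\CO_k$, and a point $P_0\in\CE(F)$, such that for each integral ideal $\fa$ prime to $N$ the base
change of $(\CE,P_0)$ along $\iota\circ\sigma_\fa$ is $(\C/N\fa^{-1},1)$.

Let $P_n$ be the point $p^{-n}$ of $\CE(\C)=\C/N\CO_k$. It generates $F_n$ over $F$, and
$[F_n:F]=p^{2n}$ because $p\mid N$. So the scheme of points $Q$ with $p^nQ=P_0$ is
$\mathrm{Spec}(F_n)$. The points $NP_n$ and $\omega NP_n$ form a basis of $\CE[p^n]$. Their Weil
pairings $\zeta_n$ therefore form a generator of $\Z_p(1)$.

Fix an integer $c>1$ with $c\equiv1\pmod{6N}$. Let ${}_c\theta$ be Kato's norm-invariant function on
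$\CE$ with divisor $c^2(0)-\CE[c]$. The elliptic units $u_n:={}_c\theta(P_n)$ are norm-compatible, and
we consider their Soul\'e twist
\[ z:=\bigl(\cores_{F_n/F}(u_n\otimes\zeta_n^{\otimes j})\bigr)_n\in H^1(F,\Z_p(m)). \]
For $g\in G$ let $\zeta_S(s,g)$ be the partial zeta function $\sum_{\sigma_\fa=g}\N\fa^{-s}$, where
$\fa$ runs over integral ideals prime to $N$.

\begin{prop}\label{eis}
There are $\xi\in\Q\otimes X$, $\lambda_\infty\in\R^\times$ and $\lambda_p\in\Q^\times$ such that
\[ \Reg(\xi)=\lambda_\infty\sum_{g\in G}\zeta'_S(r,g)\,g^{-1}(y_\iota) \]
and the image of $\xi$ in $H^1(F,\Q_p(m))$ is $\lambda_pz$.
\end{prop}

\begin{proof}
We use Beilinson's Eisenstein class \cite{Be} in the form given in \cite[\S4]{KLZ}. Its value at the
point $(\CE,P_0)$ of the modular curve $Y_1(N)$ is a rational motivic cohomology class
\[ \mathrm{Eis}\in H^1_{\mathcal M}(F,\mathrm{Sym}^{2j}h_1(\CE)(1)). \]
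We regard symmetric powers as spaces of symmetric tensors. We need two known facts.

(a) Suppose that an embedding of $F$ identifies $(\CE,P_0)$ with $(\C/\Omega,x_0)$. Set
$q(x):=|x|^2/\mathrm{vol}(\C/\Omega)$, and let $\langle\ ,\ \rangle$ be the Pontryagin pairing between
$\C/\Omega$ and $\Omega$ given by the intersection form. The regulator of $\mathrm{Eis}$ at this
embedding lies in $\mathrm{Sym}^{2j}(\R\otimes\Omega)$. Its image under the linear form
$x^{\otimes2j}\mapsto q(x)^j$ is the product of the Kronecker series
\[ \sum_{0\ne x\in\Omega}\langle x_0,x\rangle\,q(x)^{-j-1} \]
and a non-zero constant that depends only on $j$ and $N$. This is the middle Hodge component of
Beilinson's formula; see \cite{Be}, \cite{De} or \cite[\S4]{KLZ}.

(b) For every prime $p$, the $p$-adic realisation of $\mathrm{Eis}$ is a non-zero rational multiple of
the elliptic Soul\'e element
\[ \Bigl(\sum_{p^nQ=P_0}{}_c\theta(Q)\otimes(NQ)^{\otimes2j}\Bigr)_n , \]
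where the sum denotes corestriction from the scheme of such points $Q$. This is a theorem of Kings
\cite[\S1.3]{Ki2}.

Composing $1\otimes\omega$ with the Weil pairing gives a morphism of motives
$h_1(\CE)^{\otimes2}\to\Q(1)$ over $F$. Its $j$-th tensor power restricts to a morphism
$\varpi:\mathrm{Sym}^{2j}h_1(\CE)\to\Q(j)$. We set
\[ \xi:=\varpi_*(\mathrm{Eis})\in H^1_{\mathcal M}(F,\Q(m))=\Q\otimes X . \]
Since $\varpi$ sends $(NP_n)^{\otimes2j}$ to $\zeta_n^{\otimes j}$, the second assertion follows from
(b).

At each embedding of $F$ over $k$, the Betti realisation of $\varpi$ sends $x^{\otimes2j}$ to
$(\pm2\pi i\,\mathrm{Im}(\omega)q(x))^j$, with a sign that does not depend on the embedding. By
Epstein's functional equation, the series in (a) is a non-zero constant, depending only on $j$, times
the derivative at $s=-j$ of $\sum_{x\in x_0+\Omega}q(x)^{-s}$.

Now take $(\Omega,x_0)=(N\fa^{-1},1)$. Then $x\mapsto x\fa$ is a bijection from $x_0+\Omega$ to the
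set of integral ideals in the ray class of $\fa$, and $q(x)=\N(x\fa)/(N^2|\mathrm{Im}(\omega)|)$. As
$\zeta_S(r,g)=0$, it follows that $\reg_{\iota\circ g}(\xi)$ is the product of $\zeta_S'(r,g)$ and a
non-zero constant independent of $g$. Since $\iota\circ g=g^{-1}(\iota)$, this is the first assertion.
\end{proof}

\subsection{}
Now let $\chi$ be any character of $G$, and take $T=\CO t$ with $gt=\check\chi(g)t$.

\begin{prop}\label{descent}
For every prime $\fp$ of $\CO$ above $p$ one has
\[ \Fit(W^{G_k})\cdot\N_G(t\otimes z)=(c^2-c^{2r})\,\Fit(H^2(k,\TT))\cdot U_0 . \]
\end{prop}

\begin{proof}
Set $\CG:=\varprojlim\Gal(F_n/k)$ and $\Lambda:=\CO_\fp[[\CG_\tf]]$, where $\CG_\tf\cong\Z_p^2$. The
complex
\[ C_\infty:=R\varprojlim_n R\Gamma(\CO_{F_n}[1/N],\Z_p(1)) \]
is perfect over $\Z_p[[\CG]]$, and $u:=(u_n)_n$ belongs to $H^1(C_\infty)$. A continuous character
$\psi:\CG\to\CO_\fp^\times$ defines a ring homomorphism $\Z_p[[\CG]]\to\Lambda$, which sends $g$ to
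$\psi(g)$ times the image of $g$ in $\CG_\tf$. Let $C_\psi$ be the derived base change of $C_\infty$
along this map.

We use the main conjecture, which Johnson-Leung and Kings \cite[\S5]{JLK} proved for \emph{all} primes
$p$, extending work of Rubin (see also \cite[\S4]{BuF}). It states that over the fraction field of
$\Lambda$ the cohomology of $C_\psi$ is a line in degree one, and that inside this line
\begin{equation}\label{MC}
 {\det}^{-1}_\Lambda(C_\psi)=\Lambda\cdot(c^2-\sigma_{(c)})^{-1}u .
\end{equation}
The result is stated in \cite{JLK} for $\psi$ of finite order and with the primitive Euler factors
away from $p$. Neither restriction matters. Two characters that agree on $\CG_\tor$ give statements
that differ by an automorphism of $\Lambda$. Removing a place $v\nmid p$ multiplies both sides by the
same Euler factor, by the localisation sequence and the norm relations for elliptic units. (This
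factor is $1$ if $\psi$ ramifies at $v$.)

We take $\psi=\chi\kappa^r$ and let $\fq$ be the augmentation ideal of $\Lambda$. Then
\[ \Lambda/\fq\otimes^{\mathbb L}_\Lambda C_\psi\cong R\Gamma(\CO_{k,S},\TT). \]
Under this specialisation $u$ maps to $\cores(t\otimes z)$, whose restriction to $F$ is
$\N_G(t\otimes z)$. Since $\chi(\sigma_{(c)})=1$ and $\kappa(\sigma_{(c)})=c^2$, the element
$c^2-\sigma_{(c)}$ maps to $c^2-c^{2r}\ne0$.

The cohomology of $R\Gamma(\CO_{k,S},\VV)$ is a line in degree one. So the localisation of $C_\psi$ at
$\fq$ is isomorphic to $\Lambda_\fq[-1]$, and the identification of its inverse determinant with its
first cohomology group commutes with reduction modulo $\fq$. Thus \eqref{MC} shows that
$(c^2-c^{2r})^{-1}\N_G(t\otimes z)$ generates
\[ {\det}^{-1}_{\CO_\fp}R\Gamma(\CO_{k,S},\TT)=\Fit(H^2(k,\TT))\,\Fit(W^{G_k})^{-1}\,U_0 .\qedhere \]
\end{proof}

\subsection{}
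We can now prove Theorem~\ref{CM}. The module $\N_T(Y)$ is generated by $\N_G(t\otimes y_\iota)$, and
$\N_G(t\otimes g^{-1}y_\iota)=\check\chi(g)\N_G(t\otimes y_\iota)$. Proposition~\ref{eis} therefore
gives
\begin{equation}\label{theta}
 \vartheta_S(\N_G(t\otimes y_\iota))=\lambda_\infty^{-1}\N_G(t\otimes\xi)
\end{equation}
for every character $\chi$ of $G$.

The trivial character of $G$ induces to a sum of two Dirichlet characters, so it satisfies
Conjecture~\ref{LGconj} by Remark~\ref{functorial}. Part (i) of the conjecture for this character,
together with \eqref{theta}, shows that $\lambda_\infty\in\Q^\times$. Then \eqref{theta} proves part
(i) for every $\chi$.

By \eqref{theta} and Propositions~\ref{eis} and~\ref{descent}, the equality \eqref{LG} holds for
$\chi$ at a prime above $p$ if and only if the rational number
\[ \lambda_\infty^{-1}\lambda_p\,(c^2-c^{2r}) \]
is a $p$-adic unit. This condition does not involve $\chi$. It holds for the trivial character, and
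hence for all characters of $G$. As $p$ was arbitrary, the proof of Theorem~\ref{CM} is complete.

\section{On $K_3$ and hyperbolic volumes}\label{hypsect}

In this section $r=-1$, and we prove Theorem~\ref{hyp}. The use of arithmetic hyperbolic manifolds to
express zeta values by dilogarithms goes back to Zagier \cite{Za}. For imaginary quadratic fields it
is used in \cite{BJGRY} to construct generators of $K_3$. Here we vary the manifold in order to
control the denominator.

\subsection{}
We first construct the element that we need.

\begin{prop}\label{beta}
Let $L$ be a number field of degree $n\ge4$ with exactly one complex place, given by an embedding
$\sigma$. Then there is an element $\beta$ of $K_3(L)$ with
\[ (2\pi i)^{-1}\reg_\sigma(\beta)=\tfrac14\,w_2(L)\,\zeta_L'(-1). \]
\end{prop}

\begin{proof}
Let $I$ be the group of real numbers $x$ for which $2\pi i\,x\,\zeta'_L(-1)$ lies in
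$\reg_\sigma(K_3(L))$. Let $P$ be empty if $n$ is even, and let $P$ consist of one finite place of $L$
if $n$ is odd. There is a quaternion division algebra $\mathcal B$ over $L$ that is ramified exactly at
$P$ and at the $n-2$ real places.

Let $\Delta$ be the group of elements of reduced norm one in a maximal order of $\mathcal B$. By
Borel's formula \cite[Th.~11.1.3]{MR} and the functional equation, $\Delta/\{\pm1\}$ acts cocompactly
on hyperbolic $3$-space with covolume
\[ \frac{|\mathrm{disc}(L)|^{3/2}\zeta_L(2)}{(4\pi^2)^{n-1}}\prod_{v\in P}(\N v-1)
   =2\pi\cdot2^{2-n}|\zeta_L'(-1)|\prod_{v\in P}(\N v-1). \]
Let $\fq\notin P$ be a prime of $L$ that is unramified over $\Q$ and has odd norm $q$. The principal
congruence subgroup $\Delta(\fq)$ is torsion-free. By strong approximation its image in
$\Delta/\{\pm1\}$ has index $q(q^2-1)/2$. Let $M$ be the corresponding closed oriented hyperbolic
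manifold.

Choose a quadratic extension $L'/L$ that splits $\mathcal B$, so that $\Delta(\fq)\subset SL_2(L')$.
The cross-ratio map from $H_3(SL_2(L'),\Z)$ to the Bloch group of $L'$ (see \cite{Sus}) sends the
fundamental class of $M$ to an element $\beta_M$. At each of the two embeddings $\sigma'$ of $L'$ above
$\sigma$, the Bloch-Wigner dilogarithm of $\beta_M$ is $\pm\mathrm{vol}(M)$; see \cite{NY}. The two
signs agree, because the two representations of $\Delta(\fq)$ are conjugate in $GL_2(\C)$ by the
Skolem-Noether Theorem.

A representative of $\beta_M$ lies in the group $\ker(\delta_{2,L'})$ of \cite[\S4]{BJG}. By
\cite[Th.~4.1]{BJG} there is thus an element of $K_3(L')$ whose regulator at both $\sigma'$ is
$i\,\mathrm{vol}(M)$. Its transfer to $K_3(L)$ has regulator $2i\,\mathrm{vol}(M)$ at $\sigma$. Hence
\[ 2^{2-n}\,q(q^2-1)\prod_{v\in P}(\N v-1)\in I . \]

By Chebotarev's theorem, the greatest common divisor of the numbers $q(q^2-1)$ is $w_2(L)$. Similarly,
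that of the numbers $\N v-1$, as $v$ varies, divides $w_1(L)=2$. So $I$ contains $2^{2-n}w_2(L)$ if
$n$ is even and $2^{3-n}w_2(L)$ if $n$ is odd. As $n\ge4$, it contains $w_2(L)/4$.
\end{proof}

\subsection{}
We now prove Theorem~\ref{hyp}. Enlarging $S$ multiplies $L'_S(-1,\check\chi)$ by an integer, so we
may assume that $S$ consists of the archimedean places. We may also take $E=\Q$. Theorem~\ref{CM}
applies if $[k:\Q]\le3$ in case (i), or if $n\le3$ in case (ii), so we exclude these cases.

In case (i) we may take $F=k$, and $\dr=w_2(k)\Z$. If $\sigma$ is real, then $y_\sigma=0$ and we take
$\eta=0$. Otherwise $\eta=2\beta$ has the required regulator for $a=w_2(k)$.

In case (ii) one has $\dr=\Z$. Fix $\sigma\in\Sigma_F$ and let $\tau\in G$ be the corresponding
complex conjugation. Let $L$ be the fixed field of a point stabiliser $S_{n-1}$ that does not contain
$\tau$. Then $\sigma$ induces the unique complex place of $L$. The maximal abelian subfield of $L$ is
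$\Q$, so $w_2(L)=24$. Also $\zeta'_L(-1)=-L'(-1,\chi)/12$. With $\beta$ as in Proposition~\ref{beta},
the element $\eta:=(\tau-1)\beta$ of $K_3(F)$ therefore satisfies
\[ (2\pi i)^{-1}\reg_\sigma(\eta)=-12\,\zeta_L'(-1)=L'(-1,\chi). \]

Since $\beta$ is fixed by $S_{n-1}$ and $K_3(\Q)$ is finite, $\Reg(\eta)$ lies in the $\chi$-component
of $\R\otimes Y$. This component is irreducible because $\rho=1$, so $\tau$ acts as $-1$ on a single
line in it. That line contains both $\Reg(\eta)$ and $\pr_\chi(y_\sigma)$. The coefficient of $\sigma$
in $\pr_\chi(y_\sigma)$ is $(\chi(1)-\chi(\tau))/2=1$. Hence
$\Reg(\eta)=L'(-1,\chi)\,\pr_\chi(y_\sigma)$, which by \eqref{cdef} is the assertion of
Theorem~\ref{main}(i) for $a=1$. This completes the proof of Theorem~\ref{hyp}.

\begin{thebibliography}{99}

\bibitem{AE} J. Assim, S. El Boukhari, On the existence of special elements in odd $K$-theory groups,
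arXiv:2006.08542.

\bibitem{Be} A. Beilinson, Higher regulators of modular curves, Contemp. Math. 55 (1986), 1--34.

\bibitem{BF1} D. Burns, M. Flach, On Galois structure invariants associated to Tate motives,
Amer. J. Math. 120 (1998), 1343--1397.

\bibitem{BF2} D. Burns, M. Flach, Tamagawa numbers for motives with (non-commutative) coefficients,
Doc. Math. 6 (2001), 501--570.

\bibitem{BF3} D. Burns, M. Flach, On the equivariant Tamagawa number conjecture for Tate motives II,
Doc. Math., Extra Vol. (2006), 133--163.

\bibitem{BJG} D. Burns, R. de Jeu, H. Gangl, On special elements in higher algebraic $K$-theory and
the Lichtenbaum-Gross Conjecture, arXiv:1101.5477.

\bibitem{BJGRY} D. Burns, R. de Jeu, H. Gangl, A. Rahm, D. Yasaki, Hyperbolic tessellations and
generators of $K_3$ for imaginary quadratic fields, Forum Math. Sigma 9 (2021).

\bibitem{BKS} D. Burns, M. Kurihara, T. Sano, On Stark elements of arbitrary weight and their $p$-adic
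families, arXiv:1607.06607.

\bibitem{BST} D. Burns, T. Sano, K.-W. Tsoi, On higher special elements of $p$-adic representations,
arXiv:1809.03830.

\bibitem{BuF} A. Burungale, M. Flach, The conjecture of Birch and Swinnerton-Dyer for certain elliptic
curves with complex multiplication, arXiv:2206.09874.

\bibitem{Ca} L. Carlitz, Arithmetic properties of generalized Bernoulli numbers,
J. reine angew. Math. 202 (1959), 174--182.

\bibitem{CKPS} T. Chinburg, M. Kolster, G. Pappas, V. Snaith, Galois structure of $K$-groups of rings
of integers, $K$-Theory 14 (1998), 319--369.

\bibitem{De} C. Deninger, Higher regulators and Hecke $L$-series of imaginary quadratic fields I,
Invent. Math. 96 (1989), 1--69; II, Ann. of Math. 132 (1990), 131--158.

\bibitem{El} S. El Boukhari, A Coates-Sinnott-type theorem for first derivatives of Artin
$L$-functions, arXiv:2608.01486.

\bibitem{Fl} M. Flach, On the cyclotomic main conjecture for the prime 2,
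J. reine angew. Math. 661 (2011), 1--36.

\bibitem{Ge} T. Geisser, Motivic cohomology over Dedekind rings, Math. Z. 248 (2004), 773--794.

\bibitem{JL} J. Johnson-Leung, The local equivariant Tamagawa number conjecture for almost abelian
extensions, arXiv:1307.2607.

\bibitem{JLK} J. Johnson-Leung, G. Kings, On the equivariant main conjecture for imaginary quadratic
fields, J. reine angew. Math. 653 (2011), 75--114; arXiv:0804.2828.

\bibitem{Ka} K. Kato, $p$-adic Hodge theory and values of zeta functions of modular forms,
Ast\'erisque 295 (2004), 117--290.

\bibitem{Ki1} G. Kings, The Tamagawa number conjecture for CM elliptic curves,
Invent. Math. 143 (2001), 571--627.

\bibitem{Ki2} G. Kings, Eisenstein classes, elliptic Soul\'e elements and the $\ell$-adic elliptic
polylogarithm, in: The Bloch-Kato conjecture for the Riemann zeta function, Cambridge Univ. Press,
2015; numbering as in arXiv:1304.7161.

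\bibitem{KLZ} G. Kings, D. Loeffler, S. L. Zerbes, Rankin-Eisenstein classes for modular forms,
Amer. J. Math. 142 (2020), 79--138.

\bibitem{Le} M. Levine, Techniques of localization in the theory of algebraic cycles,
J. Algebraic Geom. 10 (2001), 299--363.

\bibitem{MT} D. Macias Castillo, K.-W. Tsoi, On non-abelian higher special elements of $p$-adic
representations, arXiv:1910.00569.

\bibitem{MR} C. Maclachlan, A. Reid, The arithmetic of hyperbolic 3-manifolds, Springer, 2003.

\bibitem{NY} W. Neumann, J. Yang, Bloch invariants of hyperbolic 3-manifolds,
Duke Math. J. 96 (1999), 29--59.

\bibitem{Ni} A. Nickel, Leading terms of Artin $L$-series at negative integers and annihilation of
higher $K$-groups, Math. Proc. Cambridge Philos. Soc. 151 (2011), 1--22.

\bibitem{RW} J. Rognes, C. Weibel, Two-primary algebraic $K$-theory of rings of integers in number
fields, J. Amer. Math. Soc. 13 (2000), 1--54.

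\bibitem{Sun} C. Sun, The Lichtenbaum conjecture for abelian extensions of imaginary quadratic fields,
arXiv:2112.12314.

\bibitem{Sus} A. Suslin, $K_3$ of a field and the Bloch group, Proc. Steklov Inst. Math. 183 (1991),
217--239.

\bibitem{We} C. Weibel, The $K$-book, Amer. Math. Soc., 2013.

\bibitem{Za} D. Zagier, Hyperbolic manifolds and special values of Dedekind zeta-functions,
Invent. Math. 83 (1986), 285--301.

\bibitem{Zh} R. Zhang, Stark units and cyclotomic Iwasawa theory over complex cubic fields,
arXiv:2611.33349.

\end{thebibliography}

\end{document}
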